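\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}

\title{The coarse Erd\H{o}s--P\'osa property fails for every graph of large tree-width, even with two copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robertson and Seymour proved that if $H$ is planar, then every graph has either many disjoint $H$ minors or a few vertices that
meet them all. In the coarse version of this statement, the minors are fat and far apart, and the vertices become balls of bounded
radius. The coarse version is true for cycles. Albrechtsen and Davies found a planar graph for which it is false with three copies,
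but they conjectured that with two copies it holds for every planar graph.

We disprove their conjecture, and show that failure is the rule. Let $H$ be any graph of tree-width at least $24$. For all $c,d,n$
there is a graph in which every two $3$-fat models of $H$ have distance at most two, while any $n$ balls of radius $d$ are avoided by
some $c$-fat model of $H$.
\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'osa~\cite{EP} proved that a graph without $k$ disjoint cycles can be made into a forest by deleting a bounded number of
vertices. Robertson and Seymour~\cite{RS} extended this from cycles to the models of any fixed planar graph. How much of that survives
if we ask for subgraphs that are far apart, and not just disjoint?

The coarse counterpart of a minor is a fat minor.\footnote{Graphs are finite and simple. The distance $\dist_G(X,Y)$ between two
vertices, vertex sets or subgraphs is the least length of a path of $G$ that meets both.} A {\em $c$-fat model} of $H$ in $G$ consists
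of
\begin{itemize}
\item a non-null connected subgraph of $G$ for each vertex of $H$, called its {\em branch set}; and
\item a {\em branch path} for each edge $xy$ of $H$, joining the branch sets of $x$ and $y$, and with no internal vertex in either,
\end{itemize}
such that every two of these subgraphs have distance at least $c$, unless they represent an edge and one of its ends. We identify a
model with the union of these subgraphs. Let us say that $H$ has the {\em coarse Erd\H{o}s--P\'osa property} if for all $k,c$ there
exist $n,d$ such that every graph contains either $k$ $c$-fat models of $H$, pairwise at distance at least $c$, or a set $X$ of at most
$n$ vertices such that every $c$-fat model of $H$ has distance at most $d$ from $X$.

Georgakopoulos and Papasoglu~\cite{GP} conjectured that $K_3$ has this property. That was proved recently by Albrechtsen, Bonamy,
Bourneuf and Davies~\cite{ABBD}, following work on far-apart cycles by Dujmovi\'c, Joret, Micek and Morin~\cite{DJMM}. But some planar
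graphs do not have it, as Albrechtsen and Davies~\cite{AD} showed:

\begin{thm}\label{three}
There is a planar graph $H$ such that for all $c,d,n$, some graph $G$ has no three $3$-fat models of $H$ pairwise at distance at least
three, and yet for every $X\subseteq V(G)$ with $|X|\le n$, has a $c$-fat model of $H$ at distance more than $d$ from $X$.
\end{thm}

Their graph $G$ is built from the counterexample of Nguyen, Scott and Seymour~\cite{NSS4} to the weak coarse Menger conjecture, and
the number three comes from there. Indeed, the coarse Menger conjecture is true for two paths~\cite{AHJKW,GP}. Albrechtsen and Davies
therefore singled out the case of two copies, and conjectured that it holds for all planar graphs. Here is a weak form of that
conjecture, in which we ask nothing about the size of the constants.

\begin{thm}\label{conj}
{\bf False conjecture:} For every planar graph $H$ there exist $c,d,n$ such that every graph $G$ contains either
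\begin{itemize}
\item two $3$-fat models of $H$ at distance at least three; or
\item a set $X$ of at most $n$ vertices such that every $c$-fat model of $H$ has distance at most $d$ from $X$.
\end{itemize}
\end{thm}

We will show that this is false, and not just for a specially designed graph $H$:

\begin{thm}\label{main}
Let $H$ be a graph of tree-width at least $24$. For all integers $c,d,n\ge 1$ there is a graph $G^*$ such that:
\begin{itemize}
\item every two $3$-fat models of $H$ in $G^*$ have distance at most two; and
\item for every $X\subseteq V(G^*)$ with $|X|\le n$, there is a $c$-fat model of $H$ in $G^*$ at distance more than $d$ from $X$.
\end{itemize}
\end{thm}

So the graphs with the coarse Erd\H{o}s--P\'osa property have bounded tree-width. For instance, the $24\times 24$ grid does not have
it.

The idea that we take from~\cite{NSS4} is to replace edges by recursively built gadgets that all share one root. Such a gadget cannot
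be cut by a few balls, but away from the root it carries only one of any two far-apart paths. We will substitute gadgets of this kind
for edges of a graph $J$ that contains $H$ as a minor. Of two far-apart models, one avoids the root. If $J$ is chosen economically, that
model has to pass through every gadget. The other model can then pass through none except via the root, and that leaves it too little room
to have large tree-width.

The difficulty is that a model can hide pieces of $H$ inside the gadgets, and so might not need all of $J$. We will bound the
tree-width of what can be hidden (a relative of the theorem of~\cite{AD} that similar gadgets contain no large fat grid), and we will
allow for all such pieces in advance when we choose $J$.

We need two standard facts. A {\em bramble} is a set of non-empty connected vertex sets that pairwise {\em touch}, that is, intersect
or are joined by an edge. Its {\em order} is the least size of a set that meets all its members. First, every tree-decomposition has a
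bag that meets all members of a given bramble. Second, every graph of tree-width at least $w$ has a bramble of order at least
$w+1$~\cite{ST}.

\section{Frames and cables}

Fix integers $k\ge 1$ and $\ell\ge 4$. We begin with a variant of the graph of~\cite{NSS}, which is essentially the case $k=1$. A
{\em frame} consists of a {\em base path} with ends $a,b$, a complete binary tree with root $\rho$, first leaf $s$ and last leaf $t$,
and some edges between leaves and base vertices, called {\em spines}.

In the frame of height $0$, the base path is the edge $ab$, the tree has just one vertex $s=t=\rho$, and there are no spines. To make
the frame of height $h+1$, take disjoint frames $F',F''$ of height $h$, and use primes to name their vertices. Add a path
$z_1,\ldots,z_{2k}$, where $z_1=b'$, $z_{2k}=a''$ and the other vertices are new. Add a spine between $z_i$ and $s''$ for each odd $i$,
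and between $z_i$ and $t'$ for each even $i$. Add a new root $\rho$ adjacent to $\rho'$ and $\rho''$, and let $(s,a,t,b)=(s',a',t'',b'')$.
We call the $k$ edges $z_{2i-1}z_{2i}$ the {\em rungs} of the consecutive leaves $t',s''$. (See Figure~\ref{fig}.)

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,dot/.style={circle,fill,inner sep=1.5pt}]
\draw (0,0)--(13,0);
\foreach \x in {0,...,13} \node[dot] (v\x) at (\x,0) {};
\foreach \x in {1,3,5,7,9,11} \draw[line width=2pt] (\x,0)--(\x+1,0);
\node[dot,label=left:$s$] (u1) at (.5,1.7) {};
\node[dot] (u2) at (4.5,1.7) {};
\node[dot] (u3) at (8.5,1.7) {};
\node[dot,label=right:$t$] (u4) at (12.5,1.7) {};
\node[dot] (p1) at (2.5,2.5) {};
\node[dot] (p2) at (10.5,2.5) {};
\node[dot,label=above:$\rho$] (r) at (6.5,3.3) {};
\draw (u1)--(p1)--(u2) (u3)--(p2)--(u4) (p1)--(r)--(p2);
\foreach \u/\x in {1/2,1/4,2/1,2/3,2/6,2/8,3/5,3/7,3/10,3/12,4/9,4/11}
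  \draw[dotted,thick] (u\u)--(v\x);
\node[below] at (0,-.1) {$a$};
\node[below] at (13,-.1) {$b$};
\end{tikzpicture}
\caption{The frame of height two when $k=2$. Spines are dotted and rungs are thick.}\label{fig}
\end{figure}

Each base vertex is incident with at most one spine, and $a,b$ with none. The rungs are pairwise disjoint and do not contain $a$ or $b$.
There is an automorphism that exchanges $s$ with $t$ and $a$ with $b$. Let us say two paths of a frame are {\em remote} if they are
disjoint, and no path of the tree of length at most two meets them both. The next result is adapted from~\cite{NSS}; allowing the paths
to end at the root follows~\cite{ADG}.

\begin{thm}\label{push}
Let $P,Q$ be remote paths of a frame $F$, with first vertices $s,a$ respectively, and with last vertices in $\{t,b,\rho\}$. Then
$\rho\in V(P)$.
\end{thm}
\Proof
We use induction on the height. For height $0$ we have $s=\rho$, so we assume that $F$ is made from $F',F''$ as above. Stop $P$ and $Q$
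when they first reach $\{t',b',\rho'\}$. This gives two paths of $F'$, and so $\rho'\in V(P)$ by induction.

Suppose that $\rho\notin V(P)$. Since $\rho$ is adjacent to $\rho'$, it is not in $Q$ either. So both paths end in $\{t,b\}$, and each
contains exactly one of $t',b'$ and exactly one of $s'',a''$. The subpaths between $\{s,a\}$ and $\{t',b'\}$ lie in $F'$. By induction
and symmetry, the one that ends at $t'$ contains $\rho'$, and so $t'\in V(P)$ and $b'\in V(Q)$. The subpaths between $\{s'',a''\}$ and
$\{t,b\}$ lie in $F''$, and by induction the one that starts at $s''$ contains $\rho''$. Since $\rho'\in V(P)$ and the paths are
remote, it follows that $s''\in V(P)$ and $a''\in V(Q)$.

Thus $Q$ contains $z_1$ and $z_{2k}$, and none of $t',s'',\rho$. Hence it contains all of $z_1,\ldots,z_{2k}$. But then $P$ has no way
to get from $F'$ to $F''$. This proves \ref{push}.~\bbox

\begin{thm}\label{frametd}
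Every frame has a tree-decomposition in which each bag contains at most three base vertices and at most five tree vertices, and one bag
(the {\em special} bag) includes $\{s,t,\rho,a,b\}$.
\end{thm}
\Proof
For height $0$, one bag suffices. Otherwise, take such decompositions of $F'$ and $F''$. Add two adjacent bags
$$\{s',t',\rho',s'',\rho,\ a',b',a''\}\quad\text{and}\quad\{s',s'',t'',\rho'',\rho,\ a',a'',b''\},$$
the first adjacent to the special bag of $F'$, and the second to that of $F''$. Add the path of bags $\{t',s'',z_i,z_{i+1},z_{2k}\}$
for $1\le i<2k$, and join its first bag to the first of the two bags displayed. The second bag displayed is special. This proves
\ref{frametd}.~\bbox

Now we come to the recursion, which is modelled on that of~\cite{NSS4}. A {\em long path} is a path of length $\ell$ with new internal
vertices; these will always keep degree two. We define {\em cells} and {\em cables} of {\em order} $i\ge 1$. Each has a {\em root} $r$,
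and two disjoint sequences $(s_1,\ldots,s_i)$ and $(t_1,\ldots,t_i)$ of {\em terminals}, called its left and right {\em ends}.
\begin{itemize}
\item A cell of order $1$ is a long path between $s_1$ and $t_1$, together with an isolated root.
\item A cable of order $i$ is made from seven cells of order $i$, by identifying the right end of each with the left end of the next,
and identifying all their roots.
\item A cell of order $i+1$ is made from a frame of height $\ell$. Replace each base vertex $z$ by a sequence $W_z$ of $i$ vertices.
Replace each base edge $zz'$, where $z$ is nearer to $a$, by a cable of order $i$ with left end $W_z$, right end $W_{z'}$ and root
$\rho$. Replace each spine $uz$ by a long path (still called a spine) between $u$ and the first term of $W_z$. The root is $\rho$, the
left end is $W_a$ followed by $s$, and the right end is $W_b$ followed by $t$.
\end{itemize}

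The two terminals of a cell of order $1$ have {\em level} $1$. For $i\ge 2$, the vertices of the tree of a cell of order $i$, other than
the root, have level $i$. Thus $s_j$ and $t_j$ have level $j$.

For $j\le i$, the cells of order $j$ inside a cable of order $i$ form a sequence from $(s_1,\ldots,s_j)$ to $(t_1,\ldots,t_j)$, in
which consecutive terms share an end. The same holds for the cables of order $j$. In particular, the cells of order $1$ provide a path
between $s_1$ and $t_1$, the {\em floor} of the cable. Each cell or cable is attached to the rest of the construction only at its root
and its ends.

A {\em crossing} of a cell or cable is a path of it, between its two ends, that does not contain the root.

\begin{thm}\label{cable}
In a cell or cable, every crossing has length at least $\ell$, and every two crossings have distance at most two.
\end{thm}
\Proof
This is clear for cells of order $1$. A crossing of a cable includes a crossing of each of its seven cells. So it suffices to consider
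a cell of order $i+1$, made from a frame $F$, assuming the result for cables of order $i$.

Let $P$ be a crossing. Cut it at every vertex that lies in the tree of $F$ or in one of the sequences $W_z$. Each piece is a tree edge,
a spine, a crossing of a cable of order $i$, or a path with both its extremities in the same $W_z$. Ignoring pieces of the last kind,
we obtain a walk in $F\setminus\rho$ from $\{s,a\}$ to $\{t,b\}$. Let $P'$ be a path between these sets included in this walk. The tree
path between $s$ and $t$ contains $\rho$, so $P'$ contains a spine or a base edge. Hence $P$ has length at least $\ell$.

Suppose that $Q$ is a crossing at distance at least three from $P$, and define $Q'$ similarly. No tree path of length at most two meets
both $P'$ and $Q'$. In particular they share no spine, and by the inductive hypothesis they share no base edge. Since $a,b$ have degree
one in $F$, and the other base vertices have degree at most three, they share no base vertex. So they are remote, and neither contains
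$\rho$, contrary to \ref{push}. This proves \ref{cable}.~\bbox

\section{The counterexample}

A {\em plan} is a graph $J$ with a partition of $V(J)$ into {\em parts}, satisfying the two conditions below. The edges between
different parts are called {\em links}.
\begin{itemize}
\item Each part is incident with at most three links.
\item For each part $N$, if we take $J[N]$ and make the ends of links in $N$ pairwise adjacent, the resulting graph has tree-width at
most $22$.
\end{itemize}

Let $H,c,d,n$ be as in \ref{main}. Every graph is a minor of a graph of maximum degree at most three, and the latter is a plan with
singleton parts. So we may choose a plan $J$ that contains $H$ as a minor and has as few links as possible. It has at least one link,
because $H$ has tree-width more than $22$. Let
$$\ell=24(c+d),\qquad k=2n+1,\qquad m=2n+2.$$

We construct a graph $G$ as follows. For each part $N$ and each $j\in\{2,\ldots,m\}$, take a copy of $J[N]$, and replace each of its
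edges by a long path. Let $p^j$ denote the copy of $p\in N$; we call it a {\em corner}, and give it level $j$. For each link $e=pq$,
take a cable $Y_e$ of order $m$. For $2\le j\le m$, join its terminal $s_j$ to $p^j$, and its terminal $t_j$ to $q^j$, by long paths,
called {\em legs}. Finally, identify the roots of all the cables $Y_e$ to form one vertex $r$.

The {\em panel} $(N,j)$ is the $j$th subdivided copy of $J[N]$ together with its legs. It is attached to the rest of $G$ only at the
terminals at which its legs end, and there are at most three of these. If we make them pairwise adjacent, the panel still has
tree-width at most $22$: the corners at which the legs start lie in a common bag, and we can add a bag that consists of those corners
and the terminals.

The graph $G^*$ of \ref{main} will be the eighth power of $G$. It has vertex set $V(G)$, and distinct vertices are adjacent if their
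distance in $G$ is at most eight. Thus $\dist_{G^*}=\lceil \dist_G/8\rceil$, and the next result gives the second bullet of \ref{main}.

\begin{thm}\label{avoid}
For every $X\subseteq V(G)$ with $|X|\le n$, there is an $8c$-fat model of $H$ in $G$ at distance more than $8d$ from $X$.
\end{thm}
\Proof
A {\em hub} is a vertex that is not an internal vertex of a long path. A hub is {\em low} if it is a corner, a leaf of one of the trees,
or a vertex of level $1$. A path from $r$ must descend a tree before it reaches a low hub, so every low hub has distance at least
$\ell$ from $r$. Consequently, if two low hubs have distance less than $\ell$, then a shortest path between them avoids $r$ and uses
only tree edges, and so they have the same level.

Let $X'$ be obtained from $X$ by replacing each vertex that is not a hub by the two ends of its long path. Thus $|X'|\le 2n$. Say a low
hub is {\em bad} if it has distance at most $8d$ from $X'$. Since $16d<\ell$, the low hubs that are bad because of any one member of
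$X'$ all have the same level. So there exists $j\in\{2,\ldots,m\}$ such that no hub of level $j$ is bad.

\step{1}{For each link $e$, there is a path $Q_e$ of $Y_e$ between $s_j$ and $t_j$, formed by long paths, whose hubs are all low and not
bad.}
Take a cell of order $j$ in $Y_e$, and two consecutive leaves $u,u'$ of its tree. Their $2n+1$ rungs have been replaced by cables of
order $j-1$. A path of $G\setminus r$ between two of these cables includes a spine or a crossing of a neighbouring cable, and so has
length at least $\ell$ by \ref{cable}. Hence each member of $X'$ makes hubs bad in at most one of these cables, and so one of them
contains no bad hub. Its floor and two spines form a path between $u$ and $u'$. Concatenating these paths, over all pairs of consecutive
leaves and all cells of order $j$ in $Y_e$, proves (1).

\medskip
The panels $(N,j)$, over all parts $N$, together with the paths $Q_e$, form a subdivision $J^*$ of $J$. It is a union of long paths and
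corners, and its hubs are low and not bad. We claim that $\dist_G(J^*,X)>8d$. Let $x\in X$. If $x\in V(J^*)$, then a member of $X'$ is a
hub of $J^*$, which is impossible. Otherwise a shortest path from $x$ to $J^*$ passes through a member of $X'$ and ends at a hub of
$J^*$, and so has length more than $8d$.

For $p\in V(J)$, let its branch set consist of the vertices within distance $8c$ of $p^j$. This is a subdivided star in $J^*$, because
corners are incident only with long paths. Let the branch paths be the remaining portions of the subdivided edges of $J$. Since
$\ell\ge 24c$, each branch set has distance at least $8c$ from the other branch sets, and from the branch paths not incident with it.
Every path of $G$ between two different branch paths contains $r$ or a corner, and these vertices have distance at least $8c$ from every
branch path. So we have an $8c$-fat model of $J$. By deleting some of its members and merging branch sets along branch paths, we obtain
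an $8c$-fat model of $H$ within $J^*$. This proves \ref{avoid}.~\bbox

\section{Two models are always close}

Let us say a model in $G$ is {\em short} if it is $3$-fat and each branch path has length three. First we pass from $G^*$ to short
models in $G$. (Using a power of a graph to reduce fatness to three is an idea from~\cite{DHIM}.)

\begin{thm}\label{short}
Suppose that $G^*$ contains two $3$-fat models of $H$ at distance at least three. Then there are graphs $\Gamma_1,\Gamma_2$, with short
models $M_1,M_2$ in $G$ respectively, such that $\dist_G(M_1,M_2)\ge 3$, neither model contains $r$, $H$ is a minor of $\Gamma_1$, and
$\Gamma_2$ has tree-width at least $23$.
\end{thm}
\Proof
Together the two models form a $3$-fat model in $G^*$ of the disjoint union $H'$ of two copies of $H$. For each vertex or edge $x$ of
$H'$, let $\hat x$ be the set of vertices that have distance at most four in $G$ from its branch set or branch path. Each $\hat x$ is
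connected in $G$. If $x$ is an end of an edge $e$, then $\hat x$ meets $\hat e$. Any other two of these sets have distance at least
$17-8=9$ in $G$.

For each edge $e=xy$, take a path of $G[\hat e]$ from $\hat x$ to $\hat y$. Let $p$ be its last vertex within distance three of
$\hat x$, and let $q$ be the first vertex after $p$ within distance three of $\hat y$. Let $U_e$ be the subpath between $p$ and $q$.
Then $U_e$ has distance exactly three from each of $\hat x,\hat y$. Choose paths of length three from $p$ to $\hat x$ and from $q$ to
$\hat y$. The vertices of the first all lie within distance three of both $\hat x$ and $\hat e$, and similarly for the second. It
follows that these paths, with the branch sets $G[\hat x]$ and $U_e$, form a short model of the graph obtained from $H'$ by subdividing
each edge once.

One of the two halves of this model avoids $r$; let it be $M_1$. In the other half, $r$ can be avoided by deleting one branch set and
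the branch paths incident with it, which reduces the tree-width of the modelled graph by at most one. This proves \ref{short}.~\bbox

Next we show that a short model passes through a cable at just one of its vertices. This is where we need the seven cells.

\begin{thm}\label{guard}
Let $M$ be a short model of $\Gamma$ in $G$, with branch sets $U_x\;(x\in V(\Gamma))$, and with $r\notin V(M)$. Let $Y$ be a cable of any
order in $G$, such that $M$ includes a crossing of $Y$. Then there exists $x\in V(\Gamma)$ such that $U_x$ meets every crossing of $Y$
included in $M$.
\end{thm}
\Proof
Let $C_1,\ldots,C_7$ be the cells of $Y$, in order. By \ref{cable}, every path of $G\setminus r$ from $C_2\cup\cdots\cup C_6$ to an end
of $Y$ has length at least $\ell>3$. So a branch path that meets $C_2\cup\cdots\cup C_6$ lies in $Y$ and contains no terminal of $Y$.

Suppose first that some $U_x$ includes a crossing of $C_i$, where $i\in\{2,6\}$. Let $P\subseteq M$ be a crossing of $Y$. By
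\ref{cable}, some vertex $v$ of $P\cap C_i$ has distance at most two from $U_x$. Since $M$ is $3$-fat, either $v\in V(U_x)$, or $v$ is
an internal vertex of a branch path incident with $U_x$. In the second case, this branch path contains neither extremity of $P$, and its
internal vertices have degree two in $M$; so it is a subpath of $P$. In both cases $P$ meets $U_x$, as required.

So we may assume that no branch set includes a crossing of $C_2$ or $C_6$. Let $\Gamma'$ be the subgraph of $\Gamma$ induced on the
vertices whose branch sets meet $C_3\cup C_4\cup C_5$. These branch sets lie in $C_2\cup\cdots\cup C_6$, and so the branch paths of the
edges of $\Gamma'$ lie in $Y$. Let $X_3,X_5$ be the sets of vertices whose branch sets meet $C_3,C_5$ respectively. Two disjoint paths of
$\Gamma'$ between $X_3$ and $X_5$ would give two crossings of $C_4$ at distance at least three, contrary to \ref{cable}. By Menger's
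theorem, some vertex $x$ of $\Gamma$ belongs to every path of $\Gamma'$ between $X_3$ and $X_5$.

Let $P\subseteq M$ be a crossing of $Y$. It has a subpath in $C_3\cup C_4\cup C_5$ from the left end of $C_3$ to the right end of
$C_5$. The first $\ell$ edges of this subpath lie in $C_3$ and the last $\ell$ lie in $C_5$, and among any three consecutive vertices,
one belongs to a branch set. So the branch sets that it visits form a walk of $\Gamma'$ from $X_3$ to $X_5$, and hence $P$ meets $U_x$.
This proves \ref{guard}.~\bbox

Choose such a vertex $x$ for each cable $Y$ that is crossed in $M$, and call it the {\em guard} of $Y$. Let us say that $M$ {\em uses} a
link $e$ if $M$ includes a crossing of $Y_e$. The main step is the following.

\begin{thm}\label{extract}
Let $M$ be a short model of $\Gamma$ in $G$, with $r\notin V(M)$, that uses exactly $g$ links. Then $\Gamma$ is a minor of a plan with at
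most $g$ links.
\end{thm}
\Proof
Give the two internal vertices of each branch path to one of the two branch sets that it joins. This partitions $V(M)$ into sets
$V_x\;(x\in V(\Gamma))$, each connected in $M$, such that distinct $x,y$ are adjacent in $\Gamma$ if and only if an edge of $M$ joins
$V_x$ to $V_y$. We call $x$ the {\em label} of the vertices in $V_x$.

If a link $e$ is used, let $x_e$ be the guard of $Y_e$, and let $O_e=V_{x_e}\cap V(Y_e)$. If not, let $O_e=\emptyset$. Let $N,N'$ be the
parts at the left and right ends of $Y_e$. No component of $(M\cap Y_e)\setminus O_e$ meets both ends of $Y_e$. Let $M_{e,N}$ be the
subgraph of $M\cap Y_e$ induced on $O_e$ and the components that meet the left end, and let $M_{e,N'}$ be the subgraph induced on $O_e$
and the other components. For each part $N$, let $M_N$ be the union of the subgraphs $M_{e,N}$ and the intersections of $M$ with the
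panels of $N$. Then $M$ is the union of the graphs $M_N$, and every vertex common to two of them belongs to $O_e$ for some link $e$
between the two parts.

Let $\Gamma_N$ be the subgraph of $\Gamma$ formed by the labels of the vertices of $M_N$, where two labels are adjacent if an edge of
$M_N$ joins vertices with these labels. Take the disjoint union of the graphs $\Gamma_N$, and for each used link $e$ between parts
$N,N'$, join the copy of $x_e$ in $\Gamma_N$ to its copy in $\Gamma_{N'}$. Call the result $J'$. Since each $V_x$ is connected, the
copies of $x$ induce a connected subgraph of $J'$, and each edge of $\Gamma$ appears in some $\Gamma_N$. So $\Gamma$ is a minor of $J'$.

It remains to show that $J'$ is a plan, whose parts are the non-empty sets $V(\Gamma_N)$. Fix a part $N_0$, and let $K$ be the set of
guards $x_e$ of the used links $e$ incident with $N_0$. Thus $|K|\le 3$. Suppose that making $K$ a clique in $\Gamma_{N_0}$ gives a graph
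of tree-width at least $23$. Then that graph has a bramble $\cB$ of order at least $24$.

For $B\in\cB$, let $V_B$ be the union of the sets $V_x\;(x\in B)$. For $X\subseteq V(\Gamma)$, let $\cB(X)$ be the set of members of
$\cB$ that are disjoint from $X\cup K$, and let $R(X)$ be the subgraph of $M$ induced on the union of the sets $V_B\;(B\in\cB(X))$. If
$|X|\le 20$, then $\cB(X)\ne\emptyset$, and these sets $V_B$ form a bramble of $R(X)$; in particular, $R(X)$ is connected. If
$x\in V(\Gamma_{N_0})\setminus K$, then $V_x$ meets no $M_N$ with $N\ne N_0$, and so $R(\emptyset)\subseteq M_{N_0}$.\step{1}{If $\Pi$ is a panel and $|X|\le 6$, then $V_B$ is disjoint from $\Pi$ for some $B\in\cB(X)$.}
Suppose not. Let $\Pi^\circ$ be the set of vertices of $\Pi$ that are not terminals, and let $X'$ be the set of labels of the terminals
in $\Pi\cap M$. Choose $B_0\in\cB(X\cup X')$. Then $V_{B_0}$ meets $\Pi$ and contains none of its terminals, so
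$V_{B_0}\subseteq\Pi^\circ$.

For each $x\in K$ choose a vertex of $V_x$ that lies in one of the cables $Y_e$, and add edges to $M$ making the chosen vertices pairwise
adjacent. In the resulting graph, the sets $V_B\;(B\in\cB)$ form a bramble, and all neighbours of $\Pi^\circ$ still belong to $\Pi$.
Every $V_B$ touches $V_{B_0}$, and therefore meets $\Pi$.

Let $\Pi^+$ be obtained from $\Pi$ by making its terminals pairwise adjacent. For each $B\in \cB$, either $V_B\subseteq\Pi^\circ$, or
every component of $\Pi[V_B\cap V(\Pi)]$ contains a terminal. It follows that the sets $V_B\cap V(\Pi)$ are connected and pairwise touch
in $\Pi^+$. Since $\Pi^+$ has tree-width at most $22$, some $23$ or fewer vertices meet all these sets. Their labels meet every member
of $\cB$, a contradiction. This proves (1).

\medskip
For $1\le i\le m$ we define two kinds of {\em joint of order $i$}.
\begin{itemize}
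\item An {\em inner} joint is the common end of two consecutive cables of order $i$ inside some $Y_e$.
\item The joint {\em of a part $N$} consists of the panels $(N,j)$ for $2\le j\le i$, together with the terminal of level $1$ at the
$N$-end of $Y_e$, for each link $e$ incident with $N$.
\end{itemize}
Each end of a cable of order $i$ is included in a joint of order $i$, and we say the cable is {\em at} that joint. There are two cables
at an inner joint, and at most three at the joint of a part. For a joint $A$, let $D_A$ be the union of $A$ and the cables at $A$. Let
$\partial A$ consist of the guards of those cables (where defined) and, if $A$ is inner, the label of its vertex of level $1$ (if that
vertex is in $M$). Thus $|\partial A|\le 3$.

\step{2}{If a connected subgraph $R$ of $M$ meets a joint $A$, and no vertex of $R$ has its label in $\partial A$, then
$R\subseteq D_A$.}
Apart from $r$, the only vertices of $D_A$ incident with edges outside $D_A$ are in the far ends of the cables at $A$, except that the
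vertex of level $1$ in an inner joint may be incident with a spine. That vertex is not in $R$. Also, $R$ cannot get from $A$ to a far end
within $D_A$, because it includes no crossing of a cable at $A$. This proves (2).

\medskip
Say a joint $A$ is {\em heavy} if $R(X)\subseteq D_A$ for some $X$ with $|X|\le 6$. The joint of $N_0$ of order $m$ is heavy, because
$R(\emptyset)\subseteq M_{N_0}$. Choose a heavy joint $A$ whose order $i$ is minimum, and a corresponding set $X$. If $i=1$, then
$D_A\setminus r$ is a disjoint union of paths, so two vertices meet all the sets $V_B\;(B\in\cB(X))$, and $\cB$ has order at most
$6+3+2$. Hence $i\ge 2$.

\step{3}{If $A'$ is a joint of order $i-1$, and $B\in\cB(\partial A')$, then $V_B$ is disjoint from $A'$.}
Otherwise $R(\partial A')$ meets $A'$, and so is included in $D_{A'}$ by (2). Then $A'$ is heavy, contrary to the minimality of $i$. This
proves (3).

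\step{4}{$D_A\setminus r$ has a tree-decomposition in which every bag is either
\begin{itemize}
\item included in the union of at most three joints of order $i-1$ and at most five further vertices; or
\item the vertex set of a cable of order $i-1$, without $r$; or
\item the vertex set of a panel.
\end{itemize}}
Each cable at $A$ is made from seven frames. For each of them, take the decomposition of \ref{frametd}, replace each base vertex $z$ by
$W_z$, and delete $r$. Join the seven special bags in a path. For each base edge, attach its cable as a new bag, adjacent to a bag that
includes both ends of the cable. For each spine, attach a path of bags of size at most three.

If $A$ is inner, join the two special bags that include $A$. If $A$ is the joint of a part $N$, add a bag that consists of the joint of
$N$ of order $i-1$ and the terminals of the panel $(N,i)$. Join this bag to the nearest special bag of each cable at $A$, and to one more
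bag, the panel $(N,i)$. This proves (4).

\medskip
Since $R(X)\subseteq D_A\setminus r$, some bag of this decomposition meets $V_B$ for every $B\in\cB(X)$. By (1) it is not of the third
kind. Suppose it is of the first kind. Take $X$, $K$, the sets $\partial A'$ of its joints $A'$, and the labels of its further vertices.
By (3), these together meet every member of $\cB$. But there are at most $6+3+9+5=23$ of them, a contradiction.

So the bag comes from a cable $Y$ of order $i-1$. Let $A_1,A_2$ be the joints of order $i-1$ that include its ends, and let
$X'=\partial A_1\cup\partial A_2$. Then $|X'|\le 6$. Since $\cB(X\cup X')\ne\emptyset$, the connected graph $R(X')$ meets $Y$, and by (3)
it meets neither end of $Y$. Hence $R(X')\subseteq Y\subseteq D_{A_1}$, and so $A_1$ is heavy, contrary to the minimality of $i$. This
proves \ref{extract}.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \
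The second bullet follows from \ref{avoid}. Suppose that the first is false, and let $\Gamma_1,\Gamma_2,M_1,M_2$ be as in \ref{short}.
Since $H$ is a minor of $\Gamma_1$, it follows from \ref{extract} and the choice of $J$ that $M_1$ uses every link. Since
$\dist_G(M_1,M_2)\ge 3$, it follows from \ref{cable} that $M_2$ uses none. By \ref{extract} again, $\Gamma_2$ is a minor of a plan with no
links, and so has tree-width at most $22$, a contradiction. This proves \ref{main}.~\bbox

\section{What is left?}

\subsection*{Small tree-width}
We have not determined which graphs have the coarse Erd\H{o}s--P\'osa property; \ref{main} says nothing about graphs of tree-width at most
$23$. We made little effort to reduce the number $24$, which is dictated by the count at the end of the proof of \ref{extract}. It cannot
be reduced below three, because of the theorem for $K_3$ in~\cite{ABBD}. Does every graph of tree-width two have the property?

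\subsection*{Families of graphs}
One might hope to do better by accepting models of any graph in some family, but that does not help. Let $\mathcal H$ be a non-empty set
of graphs, all of tree-width at least $24$. Choose $J$ with as few links as possible among the plans that contain a member of
$\mathcal H$ as a minor. Then the same proof gives \ref{main}, with ``model of $H$'' replaced throughout by ``model of a member of
$\mathcal H$''.

\subsection*{Half-integral packing}
Our argument shows that two models must come close somewhere, but it gives no reason for three models to come close at the same place.
So it leaves open whether there is a half-integral version of the property, in which one asks for $k$ fat models such that no ball of
radius $c$ meets three of them.

\end{document}
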